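\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\sB}{\mathcal B}\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}\newcommand{\sW}{\mathcal W}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\PL}{\overline{PL}_h}
\newcommand{\fG}{\mathfrak G}\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}
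\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ev}{ev}

\title{The exact period locus of Jacobian elliptic surfaces\\ along the special surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shepherd-Barron described the period locus of simply connected Jacobian elliptic surfaces, to first order, near the periods of trees of Kummer surfaces. We determine its closure exactly near the period point of $(C\times E)/\iota$, for every elliptic curve $E$ and every hyperelliptic curve $C$ of compact type. The closure is smooth there, so has a single branch, and it is parametrized by explicit convergent series. The alkanes that appear in the first order picture turn out to label disjoint strata.

Smoothness does not extend to the whole of the closure: in every geometric genus at least $2$ there are singularities in codimension two.
\end{abstract}
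\noindent 2020 MSC: 14J27, 32G20, 14H42.

\section{Introduction}

The Schottky problem asks which Hodge structures come from a given class of varieties. For curves one approach, due to Poincar\'e and Fay \cite{F}, is to examine the locus of Jacobians near the products of elliptic curves. This paper concerns the same question for simply connected Jacobian elliptic surfaces of geometric genus $h\ge2$. Their periods form a locus $PL_h$ in a period domain $\sV_h$, and $\PL$ will denote its closure.

The natural points to examine come from the \emph{special} surfaces $(C\times E)/\iota$, where $C$ is hyperelliptic and $E$ is elliptic. Chakiris \cite{C} based his proof of the generic Torelli theorem on them. When $C$ breaks into a tree of curves of genera $h_1,\dots,h_r$ the periods stay inside $\sV_h$. If every $h_i$ is $1$ then the surface becomes a tree of Kummer surfaces, and the tree is the carbon skeleton of an alkane $\mathrm C_h\mathrm H_{2h+2}$.

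Shepherd-Barron \cite{SB1} constructed a branch of the period locus for each alkane and computed it to first order. He excluded other branches by a stable reduction theorem, whose hypotheses say that the curves involved are very general. His later papers \cite{SB2}, \cite{SB3} treat the derivative of the period map and the Torelli problem at general surfaces, rather than at these points.

Our results can be summarized as follows.
\begin{enumerate}
\item For every partition of $h$, and with no hypothesis on $E$ or $C$, the closure $\PL$ is smooth at the period point of $(C\times E)/\iota$.
\item Near such a point $\PL$ is exactly the set of values of some explicit convergent series.
\item The period point determines $E$ and $C$. In particular it determines the alkane, so that the branches constructed in \cite{SB1} pass through disjoint loci rather than a common one.
\item At other points $\PL$ is singular, already in codimension two.
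\end{enumerate}

In outline, the proof is this. An explicit family of Weierstrass equations gives one smooth branch. The discriminant groups of the lattices involved then force every degeneration with the right limiting periods to lie in a family of that kind. Finally, an arithmetic argument shows that the tensor product $H^1(E)\otimes H^1(C)$, with its structure modulo $2$, determines its two factors, so that only one such family occurs.

\begin{notation}
A Jacobian elliptic surface $Y$ is smooth and relatively minimal over $\PP^1$, and $H(Y)\subset H^2(Y,\Z)$ is the orthogonal complement of the section and a fibre. If $\ff$ is a fibre then $R(\ff)\subset H(Y)$ is spanned by the components of $\ff$ that miss the section. For a Hodge class $r$ we put $|r|^2=-r^2$, and $r$ is a \emph{root} if $|r|^2=2$. The dual of a lattice $L$ is $L^*$, and $L(2)$ is $L$ with its form doubled. Throughout, $h\ge2$, $\chi=h+1$ and $n=2h+2$.
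\end{notation}

\section{The results in more detail}

Let $H$ be the even unimodular lattice of signature $(2h,10h+8)$ and put $\fG=O(H)$. A point of $\sV_h$ is an isotropic subspace $F\subset H_\C$ of dimension $h$ on which $(u,\bar u)$ is positive. The locus $PL_h$ consists of the spaces $H^{2,0}(X)$, for all surfaces $X$ of genus $h$ and all markings $H(X)\cong H$. It is $\fG$-invariant and has dimension $10h+8$.

\begin{definition}
A \emph{hyperelliptic curve of compact type} is a tree $C=\sum C_v$ of smooth curves of genera $h_v\ge1$, with $\sum h_v=h$, together with an involution $\iota$ that preserves each $C_v$, fixes the nodes and has $C_v/\iota\cong\PP^1$. Besides the nodes, $\iota$ has $n$ fixed points $p_1,\dots,p_n$.
\end{definition}

If $C$ is smooth then the \emph{special surface} attached to $(E,C)$ is the minimal resolution of $(C\times E)/(\iota,-1)$. It has a fibre of type $I_0^*$ over each $p_i$, with root lattice $R_i\cong D_4$. We write $H(E,C)$ for its polarized Hodge structure. If $C$ is singular then $H(E,C)$ is the limit of these structures for nearby smooth curves; see Section~\ref{lattice}.

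Mark one special surface, and let $N\subset H$ be the primitive closure of $R=\bigoplus R_i$. Put
\[
\sV^N=\{F\in\sV_h: F\perp N\},\qquad \fh_i=R_i\otimes\C .
\]
Let $\sW\subset\sV^N$ consist of the points isomorphic to some $H(E,C)$. Up to the action of $\fG$, it contains the loci $\sW_{h_1,\dots,h_r}$ of \cite{SB1} for all partitions of $h$. At such a point $F\cong H^0(C,\omega_C)$, so evaluation at $p_i$ gives a linear form $\ev_i$ on $F$, up to a scalar.

\begin{theorem}[proved in Section \ref{mainsection}]\label{main}
\begin{enumerate}
\item[(1)] $\PL\cap\sV^N=\sW$. This is a manifold of dimension $2h$, and each of its points determines the pair $(E,C)$ up to isomorphism.
\item[(2)] In a neighbourhood of $\sW$ the closure $\PL$ is a submanifold of $\sV_h$. Its tangent space at any $F\in\sW$ is
\[
T_F\sW\oplus\bigoplus_{i=1}^n\ev_i\otimes\,\fh_i\ \subset\ \Hom(F,H_\C/F).
\]
\item[(3)] Near any $F\in\sW$, the points of $\PL$ are exactly the period matrices given by the series \eqref{Tperiod} and \eqref{Rperiod} of Theorem \ref{series}.
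\end{enumerate}
\end{theorem}

If all the $C_v$ are elliptic then the dual graph $\Gamma$ of $C$ is a tree with valencies at most $4$, that is, an alkane. Let $\sW_\Gamma\subset\sW$ be the corresponding locus.

\begin{corollary}\label{alkanes}
The sets $\fG\cdot\sW_\Gamma$ are pairwise disjoint. Exactly one branch of $\PL$ passes through each point of $\sW_\Gamma$, and it is smooth.
\end{corollary}

So the branch $B_\Gamma$ of \cite{SB1} is the whole of $\PL$ near $\sW_\Gamma$. The corollary also amends the main theorem of that paper, in which the $\sW_\Gamma$ are treated as a single locus $\sW_{1^h}$ lying on all the $B_\Gamma$. The same Hodge structures on $N^\perp$ do occur for every $\Gamma$, but the glueing of $N^\perp$ to $N$ remembers $\Gamma$. This matters as soon as there are two alkanes, that is, for $h\ge4$.

One might hope that $\PL$ is smooth everywhere. This is false.

\begin{theorem}[proved in Section \ref{singsection}]\label{sing}
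For every $h\ge2$ the singular locus of $\PL$ has dimension at least $10h+6$.
\end{theorem}

We do not determine the whole singular locus, nor do we prove a Torelli theorem for all Jacobian elliptic surfaces.

\section{The lattice of a special surface}\label{lattice}

The facts about a single special surface are largely standard; compare \cite{C}. We need them in a precise form.

\begin{lemma}\label{short}
Suppose that $\chi(\sO_Y)\ge1$ and that $r\in H(Y)$ is a Hodge class with $|r|^2<2\chi(\sO_Y)$. Then $r\in\bigoplus_\ff R(\ff)$.
\end{lemma}
\begin{proof}
By Riemann--Roch, $r$ or $K_Y-r$ is effective. Both have degree zero on a fibre, so $r$ is a combination of components of fibres. It is also orthogonal to the section.
\end{proof}

Put $U=H^1(E,\Z)$, $V=H^1(C,\Z)$ and $T=N^\perp$. Let $\mathsf J$ be the group of even subsets of $\{1,\dots,n\}$ modulo complements. For smooth $C$ we have $U/2=E[2]$, and $V/2=\mathsf J$ via $p_i-p_j\mapsto\{i,j\}$.

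\begin{lemma}\label{glue}
Suppose that $C$ is smooth.
\begin{enumerate}
\item[(1)] $R_i^*/R_i=E[2]$ and $N/R$ is the diagonal in $E[2]^n$. So $N^*/N=E[2]\otimes\mathsf J$.
\item[(2)] $T=(U\otimes V)(2)$. So $T^*/T=U/2\otimes V/2$.
\item[(3)] The isomorphism $N^*/N\to T^*/T$ that defines $H$ is the natural one.
\end{enumerate}
\end{lemma}
\begin{proof}
The simple components of each singular fibre are labelled by $E[2]$, and $N/R$ is the group of torsion sections \cite{Sh1}. Sections are equivariant maps $C\to E$, and the torsion ones are the constants in $E[2]$. This gives (1), and $|\det N|=2^{4h}$.

Pushing forward from the blow-up of $C\times E$ embeds $(U\otimes V)(2)$ in $T$. Both lattices have rank $4h$ and determinant $\pm2^{4h}$, which gives (2).

The isomorphism in (3) commutes with the monodromy of the family of all special surfaces. This acts on both sides in the natural way, through $GL(E[2])\times S_n$. An automorphism that commutes with a transposition $(ij)$ preserves the image $E[2]\otimes\{i,j\}$ of $(ij)-1$. If it also commutes with $GL(E[2])$ then it is the identity on this subspace, and these subspaces span.
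\end{proof}

Let $W=W(D_4)^n\subset\fG$ be the Weyl group of $R$.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(1)] A sum of fewer than $n$ of the $R_i$ is primitive in $H$.
\item[(2)] At every point of $\sV^N$ the roots of $H$ are just those of $R$.
\item[(3)] $O(N)/W=GL(E[2])\times S_n$, and this group acts faithfully on $N^*/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-zero element of the diagonal has $n$ non-zero entries, which gives (1).

A vector of $R^*$ whose class has $k$ non-zero entries has norm at least $k$. So norms are at least $6$ on $N-R$ and at least $2$ on $N^*-N$. Non-zero Hodge classes have norm at least $1$ in $T^*$ and at least $4$ in $T$. Write a root as $r_N+r_T\in N^*\oplus T^*$. If $r_T\notin T$ then $r_N\notin N$ and the norm is at least $3$. So $r_T\in T$, then $r_T=0$, and (2) follows.

For (3), $O(N)/W$ is the stabilizer of the diagonal in $O(R)/W=GL(E[2])\wr S_n$. It acts faithfully because $S_n$ acts faithfully on $\mathsf J$ when $n\ge6$.
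\end{proof}

Now let $C$ be of compact type, and let $\{C_s\}_{s\in S}$ be the universal deformation of $(C,\iota)$. Here $S$ is a polydisc of dimension $2h-1$, whose co-ordinates include a smoothing parameter $t_e$ for each node $e$. Over $S^\circ=\{\prod t_e\neq0\}$ the local system $V$ is trivial and the $p_i$ are sections. By Lemma \ref{glue} the lattices $H(E,C_s)$ then form a trivial local system. We define $H(E,C)$ to be this lattice, with $F=U^{1,0}\otimes V^{1,0}$, where $V=\bigoplus V_v$ and $V_v=H^1(C_v,\Z)$.

Each of the $2h_v+2$ fixed points on $C_v$ determines an odd subset of $\{1,\dots,n\}$. The point $p_i$ gives $\{i\}$, and a node gives the indices of the points lying beyond it. These subsets form a partition $\mathsf P_v$, and $V_v/2\subset\mathsf J$ consists of the unions of an even number of its parts.

\section{Recovering the factors of a tensor product}

In \cite[\S10]{SB1} the factors of $H^1(E)\otimes H^1(A)$ are recovered by means of Mumford--Tate groups, assuming that there are no extra homomorphisms. We replace that assumption by a congruence, which Lemma \ref{facts} will supply. Some hypothesis is necessary, because of the isomorphism $U\otimes U'^{\oplus h}\cong U'\otimes U^{\oplus h}$. The last step of the proof is a shortest vector argument of the kind used for scalar extensions of lattices in \cite[Ch.~7]{Ki}.

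\begin{theorem}\label{tensor}
Let $U,U',V,V'$ be principally polarized integral Hodge structures of weight $1$, of ranks $2,2,2h,2h$. Let $\gamma:U\otimes V\to U'\otimes V'$ be a Hodge isometry whose reduction modulo $2$ has the form $g\otimes\sigma$. Then $\gamma=\gamma_U\otimes\gamma_V$ for isomorphisms $\gamma_U:U\to U'$ and $\gamma_V:V\to V'$ of polarized Hodge structures.
\end{theorem}
\begin{proof}
Write $\langle\ ,\ \rangle$ for the polarizations. Given $u\in U$ and $u'\in U'$, consider the map $V\to V'$ that sends $v$ to the contraction of $\gamma(u\otimes v)$ with $u'$. Its determinant $\Pi(u,u')$ in integral bases is a polynomial with integer coefficients, and
\begin{equation}\label{mod2}
\Pi(u,u')\equiv\langle gu,u'\rangle^{2h}\pmod2 .
\end{equation}

\emph{Step 1: $\Pi$ is a product of bilinear forms.}
Choose unit vectors $\epsilon\in U^{1,0}$ and $\epsilon'\in U'^{1,0}$ and an orthonormal basis $(\phi_k)$ of $V^{1,0}$. Define an orthonormal basis $(\phi_k')$ of $V'^{1,0}$, and $h\times h$ matrices $L$ and $M$, by
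\[
\gamma(\epsilon\otimes\phi_k)=\epsilon'\otimes\phi_k',\qquad
\gamma(\bar\epsilon\otimes\phi_k)=\sum_l\bigl(L_{kl}\,\bar\epsilon'\otimes\phi_l'+M_{kl}\,\epsilon'\otimes\bar\phi_l'\bigr).
\]
Since $\gamma$ preserves the Hodge metric, $LL^*+MM^*=1$. Write $u=z\epsilon+\bar z\bar\epsilon$ and $u'=z'\epsilon'+\bar z'\bar\epsilon'$, and put $\xi=z\bar z'$ and $\eta=\bar zz'$. Passing between these bases and integral ones changes determinants by factors of modulus $1$. So, for some $c$ with $|c|=1$,
\[
\Pi=c\det\begin{pmatrix}\xi-\eta L&\bar z\bar z'M\\ zz'\bar M&\eta-\xi\bar L\end{pmatrix}
=c\det\begin{pmatrix}\xi-\eta L&\eta M\\ \xi\bar M&\eta-\xi\bar L\end{pmatrix}.
\]
This is a binary form in $\xi,\eta$, whose two extreme coefficients have modulus $|\det L|$. So $\Pi=\prod_{k=1}^{2h}b_k$ with $b_k=\alpha_k\xi+\beta_k\eta$. Each $b_k$ is a bilinear form in $(u,u')$, and its determinant in integral bases has modulus $|\alpha_k\beta_k|$. Therefore $\delta=\prod\det b_k$ satisfies $|\delta|=|\det L|^2\le1$.

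\emph{Step 2: $M=0$.}
By unique factorization and Gauss' lemma, we can scale the $b_k$ so that their coefficients in integral bases are algebraic integers. By \eqref{mod2}, modulo a prime over $2$ each $b_k$ is a non-zero multiple of $\langle gu,u'\rangle$. So $b_k$ is non-degenerate, and hence irreducible. The Galois group therefore permutes the $b_k$ up to scalars whose product is $1$, and $\delta$ is a non-zero rational integer. So $|\det L|=1$. It follows that $L$ is unitary, that $M=0$ and that each $\det b_k$ is a unit.

Rescale by units so that $\det b_k=1$ in symplectic bases. Each $b_k$ is now proportional to $\xi-e^{2i\theta}\eta$ for an eigenvalue $e^{2i\theta}$ of $L$, and every eigenvalue occurs. Hence $b_k=\langle\rho_ku,u'\rangle$, where $\rho_k:U_\R\to U'_\R$ is one of the two real Hodge isometries $\epsilon\mapsto\pm e^{-i\theta}\epsilon'$. The entries of $\rho_k$ are algebraic integers, and every Galois conjugate of $\rho_k$ is some $\pm\rho_l$.

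\emph{Step 3: each $\rho=\rho_k$ is integral.}
Replacing $\rho$ by its inverse if necessary, we can assume that a shortest vector $u$ of $U$, for the Hodge norm $\|\ \|$, is no longer than a shortest vector of $U'$. Take a reduced basis $u_1',u_2'$ of $U'$ and write $\rho u=pu_1'+qu_2'$. Then
\[
\|u_1'\|^2\ge\|\rho u\|^2\ge\|u_1'\|^2\,(p^2-|pq|+q^2),
\]
so that $0\le p^2,q^2\le4/3$. The same holds for all conjugates. So all conjugates of the algebraic integer $p^2(p^2-1)$ have modulus at most $4/9$, and it vanishes. The same applies to $q$. Thus $\rho u$ is rational. A real Hodge isometry $U_\R\to U'_\R$ is determined by its value on $u$, so $\rho$ equals all its conjugates and is integral.

The $\rho_k$ are therefore isomorphisms $U\to U'$, all congruent to $g$ modulo $2$. An automorphism of an elliptic curve that fixes the $2$-torsion is $\pm1$, so they agree up to sign and $L$ is scalar. Choosing $\epsilon'=\rho_1\epsilon$ makes $L=1$. Then $\gamma=\rho_1\otimes\gamma_V$ with $\gamma_V\phi_k=\phi_k'$, and $\gamma_V$ is integral because $\gamma$ and $\rho_1$ are.
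\end{proof}

\begin{theorem}\label{torelli}
Every Hodge isometry $\gamma:H(E,C)\to H(E',C')$ is the composite of an element of $W$ with the map induced by isomorphisms $E\cong E'$ and $(C,\iota)\cong(C',\iota')$.
\end{theorem}
\begin{proof}
By Lemma \ref{facts}, $\gamma$ preserves $R$, $N$ and $T$, and it acts on $N^*/N$ as $g\otimes\sigma$ for a bijection $\sigma$ between the two sets of $n$ points. By Lemma \ref{glue} and Theorem \ref{tensor}, $\gamma|_T=\gamma_U\otimes\gamma_V$ with $\gamma_V\equiv\sigma\pmod2$. Certainly $\gamma_U$ comes from an isomorphism of elliptic curves.

The $V_v$ are the indecomposable polarized summands of $V$, so $\gamma_V$ takes each $V_v$ to some $V'_{v'}$. Since $\mathsf P_v$ has at least four parts, it is determined by the subspace $V_v/2$ of $\mathsf J$. So $\sigma\mathsf P_v=\mathsf P'_{v'}$. By the Torelli theorem for curves, $\gamma_V|_{V_v}$ is induced by an isomorphism $\psi_v$ between $C_v$ and $C'_{v'}$ that respects the involutions.

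If $h_v\ge2$ then the action of $\psi_v$ on the fixed points is determined by its action on $V_v/2$, so it agrees with $\sigma$. If $h_v=1$ this holds after translating by a $2$-torsion point. Now $C_v$ meets $C_w$ at the points given by $I\in\mathsf P_v$ and $I'\in\mathsf P_w$ exactly when $I$ and $I'$ are complementary. So the $\psi_v$ glue to an isomorphism between $C$ and $C'$.

We are reduced to the case where $\gamma$ is an automorphism that is trivial on $T$. Then it is trivial on $N^*/N$, and it lies in $W$ by Lemma \ref{facts}(3).
\end{proof}

\section{Construction of a branch}\label{branch}

Fix $C$ of compact type and $E:y^2=x^3+a_0x+b_0$. Put $P_s=C_s/\iota$ and $D=\sum p_i\subset P_s$. Let $\sU$ be a small neighbourhood of $(0,a_0,b_0)$ in the vector bundle over $S$ with fibres
\[
H^0(P_s,\sO(2D))\oplus H^0(P_s,\sO(3D)).
\]
So a point $u=(s,a,b)$ of $\sU$ consists of a curve and two almost constant functions on it, with small polar parts at the $p_i$.

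If $s\in S^\circ$ and $f$ is a binary form with divisor $D$, then $(f^2a,f^3b)$ are the Weierstrass coefficients of a surface $X_u$ of genus $h$. It is birational to the quotient, by $\iota$ and $y\mapsto-y$, of the surface $y^2=x^3+ax+b$ over $C_s$. Its holomorphic $2$-forms are
\[
\omega_\phi=\phi\wedge dx/y,\qquad\phi\in H^0(C_s,\omega_{C_s}).
\]
It is special when $a$ and $b$ are constant.

Near $p_i$ choose a co-ordinate $w$ on $C_s$ with $\iota^*w=-w$, and put $z=w^2$, $X=zx$ and $Y=w^3y$. The equation becomes
\begin{equation}\label{local}
Y^2=X^3+z^2a\,X+z^3b .
\end{equation}
This is a deformation, over all of $\sU$, of a $D_4$ singularity. Outside fixed small discs about the $p_i$ all fibres are smooth.

We use the following results of Brieskorn \cite{B} and Looijenga \cite{L}. The miniversal deformation of a $D_4$ singularity has base $\fh/W(D_4)$ and monodromy group $W(D_4)$, and it has a simultaneous resolution over $\fh$. In its quasi-homogeneous model, the periods of $dz\wedge dX/Y$ are a non-zero multiple of the identity map of $\fh$. Here $\fh$ has weight $1$, while $z,X,Y$ have weights $2,2,3$. So multiplying this form by a function that vanishes at the singular point gives periods that vanish to order at least two.

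The polar parts of $a$ and $b$ are arbitrary, and they contribute the monomials $1,z,z^2,X,zX$ to \eqref{local}. These span the Tjurina algebra, so the map $\sU\to S\times\prod\fh_i/W(D_4)$ is a submersion. Its base change $\tU$ to $S\times\prod\fh_i$ is therefore smooth, and $W$ acts on it.

Over $S^\circ$ the surfaces $X_u$ have a simultaneous resolution. The local system $H(X_u)$ is trivial, since every loop can be moved into the locus of special surfaces. We identify it with $H(E,C)$.

A basis of $T$ is given by the images of cycles $\gamma\times\delta$, where $\delta$ lies on $E$, and $\gamma$ lies on a component of $C$ and avoids the nodes and the discs. The periods of $\omega_\phi$ over these cycles, and over the vanishing cycles of \eqref{local}, are holomorphic on all of $\tU$. At the centre of $\tU$ they give the point $F$ of $H(E,C)$. So we get a $W$-equivariant holomorphic map $\Phi:\tU\to\sV_h$.

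\begin{proposition}\label{chart}
Near the centre $\Phi$ has constant rank $10h+8$. Its image is a smooth $W$-invariant germ $\sB(E,C)\subset\PL$, with tangent space
\[
T_\tau\mathfrak H_1\oplus T_0S\oplus\bigoplus_i\ev_i\otimes\,\fh_i ,
\]
where $\tau$ is the period of $E$ in the upper half-plane $\mathfrak H_1$.
\end{proposition}
\begin{proof}
The surfaces have $10h+8$ moduli, so the rank is at most $10h+8$ everywhere. It is enough to show that the displayed space, which has this dimension, embeds in the image of the derivative at the centre.

Where $a$ and $b$ are constant, $\Phi$ is $U^{1,0}\otimes V^{1,0}$. Varying $E$ and varying $C$ give maps from $F$ to the different summands $U^{0,1}\otimes V^{1,0}$ and $U^{1,0}\otimes V^{0,1}$. So for the first two terms we need the period map of $\{C_s\}$ to be an immersion.

Along $\{t_e=0\text{ for all }e\}$ this is the local Torelli theorem for the hyperelliptic curves $C_v$ \cite{OS}, and only the diagonal blocks of the period matrix vary. Suppose that $e$ joins $C_v$ to $C_w$. By the formulae of Fay and Yamada \cite{F}, \cite{Y}, the $(v,w)$ block of the derivative with respect to $t_e$ is a non-zero multiple of the product of the two evaluation maps at $e$. Its other off-diagonal blocks, apart from the transposed one, vanish. So the period map is an immersion.

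By equivariance, the summand $\fh_i$ of the tangent space to $\tU$ maps into $\Hom(F,\fh_i)$. Near $p_i$ we have $\omega_\phi=\frac12(\phi/dw)\,dz\wedge dX/Y$. By the results quoted above, the map is a non-zero multiple of $m\mapsto\ev_i\otimes\,m$. Finally $\ev_i\ne0$, because $p_i$ lies on a component of positive genus.
\end{proof}

The construction is natural: isomorphisms $E\cong E'$ and $C\cong C'$ carry $\sB(E,C)$ to $\sB(E',C')$.

\section{The periods to all orders}

Let $\varpi_\delta(a,b)=\int_\delta dx/y$ be the period of the curve $y^2=x^3+ax+b$. Fix a root $x_0$ of $x^3+a_0x+b_0$, and solve the equation of the curve for $x$ near $x_0$:
\[
x=\sum_{\nu\ge0}c_\nu(a,b)\,y^{2\nu}.
\]
Explicitly, $c_0$ is the nearby root of $x^3+ax+b$, and $c_\nu$ is the value of $\frac1{\nu!}\bigl((3x^2+a)^{-1}\partial_x\bigr)^\nu x$ at $c_0$.

For a point of $\sU$, consider the following two equations in small complex numbers $m,l$:
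\begin{equation}\label{masses}
[w^{-4}]\ x=[w^{-6}]\ x=0,\qquad\text{where } x=\sum_\nu c_\nu(a,b)\Bigl(\frac mw+\frac l{w^3}\Bigr)^{2\nu}.
\end{equation}
Here $[w^{-k}]$ denotes a Laurent coefficient on the boundary of the disc about $p_i$. We write $\Res_i$ for the residue taken on the same circle.

\begin{theorem}\label{series}
For each $i$ the equations \eqref{masses} have eight small solutions $\pm(m_{ik},l_{ik})$, $k=1,\dots,4$, and these are holomorphic functions on $\tU$. There is a basis $(\epsilon_{ik})$ of $R_i\otimes\Q$, orthonormal for $|\ |^2$, such that the periods on $\sB(E,C)$ are
\begin{align}
\int_{\gamma\times\delta}\omega_\phi&=\sum_{p,q\ge0}\frac{\partial_a^p\partial_b^q\varpi_\delta(a_0,b_0)}{p!\,q!}\int_\gamma(a-a_0)^p(b-b_0)^q\phi,\label{Tperiod}\\
\int_{\epsilon_{ik}}\omega_\phi&=\pi\sqrt{-1}\,\sum_{\nu\ge1}\frac{2\nu}{2\nu-1}\Res_i\Bigl(c_\nu(a,b)\Bigl(\frac{m_{ik}}w+\frac{l_{ik}}{w^3}\Bigr)^{2\nu-1}\phi\Bigr).\label{Rperiod}
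\end{align}
Both series converge near the centre of $\tU$.
\end{theorem}

The idea of obtaining periods over roots as residues along sections is familiar from the treatment of masses by Seiberg and Witten \cite{SW}.

\begin{proof}
Formula \eqref{Tperiod} is the Taylor expansion of $\int_\gamma\varpi_\delta(a,b)\phi$.

At the centre of $\sU$ the equations \eqref{masses} are
\[
2c_1ml+c_2m^4=0,\qquad c_1l^2+4c_2m^3l+c_3m^6=0 .
\]
Write $x^3+a_0x+b_0=\xi^3+\alpha\xi^2+\beta\xi$ with $\xi=x-x_0$. Then $c_1=1/\beta$, $c_2=-\alpha/\beta^3$ and $c_3=(2\alpha^2-\beta)/\beta^5$. If $m\ne0$, eliminating $l$ gives $\alpha^2=4\beta$, which is false. So the origin is the only solution. With weights $1,3$ for $m,l$, its multiplicity is $4\cdot6/3=8$. Hence there are eight small solutions at nearby points.

Each solution gives a holomorphic section of \eqref{local} over the disc. To see this, put $Y=mz+l$ and $X=zx$, and let $G(X)$ denote the right side of \eqref{local}. Split the Laurent series $X$ as $X_++X_-$, where $X_-$ contains the negative powers of $z$. Then
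\[
Y^2-G(X_+)=G(X)-G(X_+)=X_-\Theta,
\]
where $\Theta$ is close to $\beta z^2$ in the norm of absolutely convergent Laurent series. The left side has no negative powers, while by \eqref{masses} the series $z^2X_-$ has only negative powers. Comparing norms of the negative parts gives $X_-=0$.

So we have two discs $(X(z),\pm Y(z))$. Join their boundaries by a cylinder, on which the second co-ordinate runs along the segment from $-Y(z)$ to $Y(z)$. This gives a $2$-cycle $Z$. The form $\omega_\phi$ vanishes on the discs, and the $w$-circle covers the $z$-circle twice. So, for a suitable orientation,
\[
\int_Z\omega_\phi=2\pi\sqrt{-1}\,\Res_i(\zeta\phi),\qquad
\zeta=\int_0^y\frac{dx}y=\sum_{\nu\ge1}\frac{2\nu}{2\nu-1}c_\nu y^{2\nu-1},
\]
where $y=m/w+l/w^3$.

It remains to show that the eight cycles are $\pm2\epsilon_{ik}$. Suppose first that $z^2a$ and $z^3b$ are general polynomials of degrees $2$ and $3$, close to $a_0z^2$ and $b_0z^3$. Then \eqref{local} is a rational elliptic surface with a fibre of type $I_0^*$ at infinity. Its Mordell--Weil lattice is $D_4^*$, and the $24$ minimal vectors are the sections with $X$ and $Y$ linear in $z$ \cite{Sh2}. Those with $X=x_0z+\text{const}$ form one class modulo $D_4$, so they are $\pm$ an orthonormal basis. They are our eight solutions.

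The cycle $Z$ differs from the difference of its two sections by a cycle in a neighbourhood of the fibre at infinity. It is orthogonal to the components of that fibre and to the zero section. So it is twice the corresponding minimal vector.

In general, suppose that \eqref{local} is smooth, and join $(z^2a,z^3b)$ to such a pair of polynomials by a complex line. Only a discrete set of the surfaces on this line are singular, and the cycles vary continuously along a path that avoids them. So the solutions are labelled by vectors $\pm\epsilon_{ik}$ on a dense open subset of $\tU$ with analytic complement. They are bounded, so they extend holomorphically.
\end{proof}

\section{Stable reduction without monodromy}\label{stable}

A \emph{degeneration} is a family $X_s:y^2=x^3+A_s(t)x+B_s(t)$ of surfaces of genus $h$, with coefficients meromorphic at $s=0$, such that $X_s$ has $12\chi$ nodal fibres for small $s\ne0$. We replace $s$ by a root of $s$ whenever convenient.

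The limits described below are those given by the twisted stable maps of Abramovich and Vistoli \cite{AV}; see also \cite{AB}. Unlike the stable reduction theorem of \cite{SB1}, the results of this section assume nothing about the limiting Hodge structure.

Let $\sP$ be the stable limit of the maps $j_s:\PP^1\to\PP^1$. So $\sP$ is a model of $\PP^1$ to which $j$ extends, its closed fibre is a reduced nodal tree $\sum P_v$, and every component on which $j$ is constant has at least three nodes. For a node $e$ on $P_v$, let $12\mu_v(e)$ be the degree of $j$ on the subtree attached to $P_v$ at $e$. If $e$ joins $v$ and $w$ then $\mu_v(e)+\mu_w(e)=\chi$.

Write $(A,B)$ in a co-ordinate adapted to $P_v$, and rescale it to have a non-zero limit $(A_v,B_v)$, with discriminant $\Delta_v$. Counting the zeroes of a general combination of $A^3$ and $B^2$ shows that $A_v$ and $B_v$ have common zeroes only at the nodes, and that
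\[
\mu_v(e)=\min(\tfrac14\ord_eA_v,\ \tfrac16\ord_eB_v).
\]
Making $(A_v,B_v)$ minimal gives Weierstrass coefficients of degrees $4\chi_v$ and $6\chi_v$, where
\begin{equation}\label{chi}
\chi_v=\chi-\sum_e\lfloor\mu_v(e)\rfloor=\tfrac1{12}\deg(j|P_v)+\sum_e\{\mu_v(e)\}
\end{equation}
and $\{\ \}$ denotes the fractional part. If $\Delta_v\neq0$ they define a surface $Y_v$ with $p_g(Y_v)=\max(\chi_v-1,0)$.

\begin{proposition}\label{numerical}
The monodromy on $H(X_s)$ is finite if and only if $\sum p_g(Y_v)=h$. In that case no $\mu_v(e)$ is an integer and no $\Delta_v$ vanishes identically.
\end{proposition}
\begin{proof}
Take a semi-stable model of $X_s$, with components $Z_i$. By the Clemens--Schmid sequence, the monodromy is trivial if and only if $\sum p_g(Z_i)=h$ \cite{M}. Every $Y_v$ with $p_g>0$ is birational to some $Z_i$, since exceptional divisors over a smooth variety are ruled.

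Conversely, each $Z_i$ lies over a component $P_\xi$ of some blow-up of $\sP$, for which we can make the construction above. Along $P_\xi$ the generic fibre has good reduction if $\Delta_\xi\ne0$ and multiplicative reduction otherwise. Every divisor over $P_\xi$ other than a good reduction is uniruled. So if $p_g(Z_i)>0$ then $Z_i$ is birational to $Y_\xi$. If $\xi$ is not a vertex of $\sP$ then $j$ is constant on $P_\xi$ and at most two terms $\mu_\xi(e)$ are non-zero, so $\chi_\xi\le1$ by \eqref{chi}. This proves the first statement.

Let $k$ be the number of nodes where $\mu$ is an integer, and $k_0$ the number of vertices with $\chi_v=0$. Summing \eqref{chi} gives $\sum(\chi_v-1)=h-k$. A vertex with $\chi_v=0$ has at least three nodes, all of them integral, so $3k_0\le2k$. If the monodromy is finite then
\[
h=\sum p_g(Y_v)\le\sum_v\max(\chi_v-1,0)=h-k+k_0 .
\]
So $k=k_0=0$, and $\chi_v=1$ whenever $\Delta_v=0$. But if $\Delta_v=0$ then $(A_v,B_v)=(-3g^2,2g^3)$ for some $g$, and there are at least three nodes, each with $\{\mu_v(e)\}=\frac12$. This contradicts \eqref{chi}.
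\end{proof}

Assume from now on that the monodromy is trivial. For a connected set $\Theta$ of vertices, \eqref{chi} gives
\begin{equation}\label{subtree}
\sum_{v\in\Theta}p_g(Y_v)=\tfrac1{12}\deg(j|\Theta)+\sum_{e\text{ leaves }\Theta}\{\mu_v(e)\}-1 ,
\end{equation}
where in the last sum $v$ is the end of $e$ that lies in $\Theta$. In particular, $\lfloor\mu_v(e)\rfloor$ is the sum of the genera on the subtree attached at $e$.

Call $v$ \emph{essential} if $p_g(Y_v)>0$, and call the subtree spanned by the essential vertices the \emph{core}. Then $\mu_v(e)>1$ at both ends of an edge of the core, and $\mu_v(e)<1$ if $e$ leads from $v$ out of the core. So, away from the nodes of the core, $X_s$ is a deformation of a Weierstrass surface with only rational double points. From here on $v$ and $e$ refer to the core.

We now cut the base of $X_s$ into pieces. Suppose that $e$ joins $v$ and $w$. Small circles about $e$ on $P_v$ and $P_w$ give circles $c_{v,e}$ and $c_{w,e}$ in the base of $X_s$, which bound an annulus. There are two cases.
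\begin{enumerate}
\item[(a)] $j(e)\ne\infty$. The annulus contains no singular fibres. Since $\{\mu_v(e)\}+\{\mu_w(e)\}=1$, the fibres of $Y_v$ and $Y_w$ at $e$ are, in some order, $(II,II^*)$, $(III,III^*)$, $(IV,IV^*)$ or $(I_0^*,I_0^*)$. Let $c_e$ be a middle circle of the annulus.
\item[(b)] $j(e)=\infty$. The fibres are $I_m^*$ and $I_{m'}^*$ with $m,m'>0$. By the argument principle for $1/j$, the annulus contains $m+m'$ nodal fibres. They all have the same vanishing cycle, because $|j|$ is large there. Let $c_e$ separate $m$ of them, on the side of $v$, from the others. The monodromy around $c_e$ is $-1$. The local system between $c_{v,e}$ and $c_e$ is the one obtained by deforming $I_m^*$ into $I_0^*$ and $m$ nodal fibres, and deleting a disc about the $I_0^*$.
\end{enumerate}
The circles $c_e$ cut the base into regions $\Sigma_v$. By simultaneous resolution, we recover the $4$-manifold $Y_v$ from $X_s|\Sigma_v$ by capping off each $c_e$ with a neighbourhood of an additive fibre. This is the fibre of $Y_v$ at $e$ in case (a), and $I_0^*$ in case (b). Call its root lattice $R_{v,e}$.

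If $f$ is a fibration with only nodal singular fibres and $\LL=R^1f_*\Z$, then the Leray spectral sequence gives $H=H^1(\PP^1,\LL)$. We compute $H(Y_v)$ in this way too, after deforming the caps into nodal fibres. On each circle $c$ above we have $H^0(c,\LL)=0$, and $H^1(c,\LL)$ is finite. For a cap, $H^1$ is $R_{v,e}^*$ and restriction identifies $H^1(c_e,\LL)$ with $R_{v,e}^*/R_{v,e}$.

By Mayer--Vietoris, a class in $H$ is a collection of classes in the groups $H^1(\Sigma_v,\LL)$ that agree on the circles. Also $H_\Q$ is the orthogonal sum of the spaces $H^1(\Sigma_v,\LL_\Q)$. The $v$th of these is the orthogonal complement of $\bigoplus_eR_{v,e}$ in $H(Y_v)_\Q$, so its complexification contains $H^{2,0}(Y_v)$.

\begin{proposition}\label{limit}
The limit of $H^{2,0}(X_s)$ is $\bigoplus_vH^{2,0}(Y_v)$.
\end{proposition}
\begin{proof}
Let $v$ be essential. Choose a Zariski open set $Y^\circ\subset Y_v$, lying in the smooth fibres, near which the Weierstrass model of the family and a semi-stable model are isomorphic. Pushing compact cycles into $X_s$ gives a map $H^2_c(Y^\circ)\to H^2_{\lim}$. It factors through the cohomology of the closed fibre of the semi-stable model, so it is a morphism of mixed Hodge structures. Since $F^2H^2_c(Y^\circ)=H^{2,0}(Y_v)$, it maps this space into the limit of $H^{2,0}(X_s)$.

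Additive fibres have no $H^1$, so removing them from $Y_v$ gives a space whose rational $H_2$ injects into that of $Y_v$. Hence this map agrees with the inclusion described above. The dimensions add up to $h$, by Proposition \ref{numerical}.
\end{proof}

Note that $H^{2,0}(Y_v)$ is orthogonal to all fibre components. So it is supported in the smaller region bounded by the circles $c_{v,e}$.

\begin{proposition}\label{roots}
Let $r$ be a root of the limiting Hodge structure and $v$ an essential vertex. Then $r$ restricts to zero in each $H^1(c_{v,e},\LL)$.
\end{proposition}
\begin{proof}
For each vertex $w$, extend $r|\Sigma_w$ to a class $r_w\in H(Y_w)$ by choosing, for each cap, a shortest vector of $R_{w,e}^*$ in the class $r|c_e$. By Proposition \ref{limit}, $r_w$ is a Hodge class.

Call $e$ \emph{active} if $r|c_e\ne0$. The two caps at an active edge have root lattices $(A_1,E_7)$, $(A_2,E_6)$ or $(D_4,D_4)$. The chosen vectors then have norms $(\frac12,\frac32)$, $(\frac23,\frac43)$ or $(1,1)$. At other edges they vanish. Therefore
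\[
2=|r|^2=\sum_w|r_w|^2-2\,\#\{\text{active edges}\}.
\]
The active edges form a forest. At each vertex of this forest $r_w\ne0$, so $|r_w|^2\ge2$. Each of its trees contributes $2+\sum(|r_w|^2-2)$ to the right side, and every other vertex contributes $|r_w|^2\ge0$. So $|r_w|^2\le2$ for all $w$.

Since $\chi_v\ge2$, Lemma \ref{short} shows that $r_v$ lies in $\bigoplus R(\ff)$. Each $R(\ff)$ is supported in a disc that does not meet $c_{v,e}$, and $r$ agrees with $r_v$ on $c_{v,e}$.
\end{proof}

\section{Degenerations with limit in $\sV^N$}

A Kummer surface has many elliptic fibrations, and inessential components can carry roots. So neither the transcendental lattice nor a naive count of fibres shows that a limit is special. We use instead the primitivity in Lemma \ref{facts}(1).

\begin{theorem}\label{special}
Suppose that $X_s$ is a marked degeneration without monodromy whose period point tends to $F\in\sV^N$. Then there are a pair $(E,C)$ and a Hodge isometry $\gamma:H(E,C)\to(H,F)$ such that the period point of $X_s$ lies in $\gamma\sB(E,C)$ for all small $s$.
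\end{theorem}
\begin{proof}
By Lemma \ref{facts}(2), the roots of the limit are those of $R$.

\emph{Step 1: for $v$ essential, the fibre of $Y_v$ at each node $e$ of the core is $I_0^*$.}
If this fibre is $I_m^*$, let $m$ have that meaning, and otherwise put $m=0$. The $m$ nodal fibres in (b) with the same vanishing cycle give a chain $A_{m-1}$. It consists of roots, by Proposition \ref{limit}. Since $D_4$ contains no $A_4$, we have $m\le4$.

The circle $c=c_{v,e}$ cuts the base into two discs. Say that they contain $\nu'$ and $\nu''$ singular fibres, where $\nu''=\ord_e\Delta_v=12\mu_v(e)+m$ and $\nu'=12\chi-\nu''$. Since $1<\mu_v(e)<\chi-1$, both numbers exceed $8$.

Let $H',H''\subset H$ be the primitive sublattices of classes that are rationally supported in the two discs. They are orthogonal complements of each other, and they are sub-Hodge structures by Proposition \ref{limit}. Taking Euler characteristics shows that their ranks are $\nu'-2$ and $\nu''-2$. A class that vanishes on $c$ lies in $H'\oplus H''$. So the index of $H'\oplus H''$ in $H$ divides the order $d$ of $H^1(c,\LL)$. Here $d\le4$, with equality only for fibres of type $I_m^*$.

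By Proposition \ref{roots} every root lies in $H'\oplus H''$. Its two components are Hodge classes of even norm, so one of them is zero. Since $D_4$ is irreducible, each $R_i$ lies in $H'$ or in $H''$. Say that $k'$ of them lie in $H'$ and $k''$ in $H''$, so that $k'+k''=n$.

If $k'=0$ then $H'\subset T$, on which all inner products are even. Then $2^{\nu'-2}\le|\det H'|\le4$, which is false. So $k'>0$, and likewise $k''>0$.

The sum $R'$ of the $R_i$ in $H'$ is therefore primitive, by Lemma \ref{facts}(1). So $H$ maps onto $R'^*/R'\cong(\Z/2)^{2k'}$, and $H''$ maps to zero. Hence the free group $H'/R'$, of rank $\nu'-2-4k'$, maps onto a subgroup whose index divides $d$. It follows that
\[
\nu'\ge6k'+2-\ord_2d,\qquad\text{and likewise}\qquad\nu''\ge6k''+2-\ord_2d .
\]
But $\nu'+\nu''=12\chi=6(k'+k'')$. So $d=4$ and both inequalities are equalities. Thus the fibre is $I_m^*$, and $6k''=\nu''\equiv6+m\pmod{12}$. Since $m\le4$, we get $m=0$.

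\emph{Step 2: for $v$ essential, all singular fibres of $Y_v$ are $I_0^*$.}
Let $k_v$ be the number of the $R_i$ that lie on the side of $v$ for every circle $c_{v,e}$. By Step 1, $X_s$ has $6k_v$ singular fibres over $\Sigma_v$. The roots of these $R_i$ are roots of $H(Y_v)$ supported over $\Sigma_v$, so they lie in fibres, by Lemma \ref{short}. Conversely, the roots in the fibres of $Y_v$ over $\Sigma_v$ are roots of the limit.

So these fibres have root system $D_4^{k_v}$, and $k_v$ of them are of type $I_0^*$. That accounts for the whole Euler number $6k_v$. In particular $j$ is constant and finite on $P_v$.

\emph{Step 3: every vertex of the core is essential.}
Otherwise, take a maximal connected set $\Theta$ of inessential vertices of $\sP$ that meets the core. At least two edges leave $\Theta$, and all of them have $\{\mu\}=\frac12$ by Step 1. By \eqref{subtree} there are exactly two, and $j$ is constant on $\Theta$. Then some component in $\Theta$ has at most two nodes, contrary to stability.

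\emph{Step 4: the family lifts to $\tU$.}
Contract the components of $\sP$ outside the core, and let $P$ be the new closed fibre. The $I_0^*$ fibres away from the nodes mark $n$ points of $P$. On each $P_v$ the marked points and nodes together number $2\chi_v\ge4$. So $P=C/\iota$ for a hyperelliptic curve $C$ of compact type.

Choose sections $p_i(s)$ through the marked points, and let $D$ be their sum. After a base change, the double covers branched along $D$ define a map from the disc to the deformation space $S$ of $C$. Put $a=A/f^2$ and $b=B/f^3$, where $f$ is a binary form with divisor $D$.

Six singular fibres tend to each marked point, so the horizontal part of the divisor of $4a^3+27b^2$ restricts to zero on $P$. Its vertical part then has degree zero on each component, so is a multiple of $P$. After rescaling $(a,b)$ to $(\lambda^4a,\lambda^6b)$, the function $4a^3+27b^2$ therefore restricts to a non-zero constant on $P$.

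Since $j$ is constant and finite on each $P_v$, the functions $a$ and $b$ have no vertical poles and are constant on each $P_v$. They are regular at the nodes, so they restrict to constants $a_0,b_0$ on $P$. These define an elliptic curve $E$.

Thus $X_s$ is given by a curve through the centre of the space $\sU$ attached to $(E,C)$. After a base change this curve lifts to $\tU$. The marking of $X_s$ gives the required isometry $\gamma$.
\end{proof}

\section{The main results}\label{mainsection}

We first recall how to pass from curves to neighbourhoods. Let $\mathcal M$ be the quasi-projective manifold of pairs $(A,B)$ with reduced discriminant, together with a level $3$ structure on $H$. The period points of these surfaces are dense in $PL_h$.

Compactify $\mathcal M$ by a normal crossings divisor, and let $\mathcal M^+$ be the open set where the local monodromy is trivial. By a theorem of Griffiths \cite[\S9]{G}, the period map extends to a proper holomorphic map from $\mathcal M^+$ to the quotient of $\sV_h$ by the level $3$ subgroup of $\fG$. Pulling back gives a manifold $\widetilde{\mathcal M}$ and a proper map
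\[
\Psi:\widetilde{\mathcal M}\to\sV_h
\]
whose image is $\PL$. In particular $\PL$ is an analytic subset. Any small disc in $\widetilde{\mathcal M}$ that meets the boundary at most in its centre is a marked degeneration without monodromy.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{chart} gives $\sW\subset\PL$. Conversely, let $F\in\PL\cap\sV^N$. Applying Theorem \ref{special} to a disc through a point of $\Psi^{-1}(F)$ shows that $F\in\sW$. The pair $(E,C)$ is unique by Theorem \ref{torelli}.

Fix a Hodge isometry $\gamma_0:H(E,C)\to(H,F)$ and put $\sB=\gamma_0\sB(E,C)$. The germ $\sB(E,C)$ is $W$-invariant and natural under isomorphisms. So, by Theorem \ref{torelli}, $\sB$ does not depend on any choices.

Let $y\in\Psi^{-1}(F)$. By Theorem \ref{special}, every disc through $y$ that is not contained in the boundary maps into $\sB$ near $y$. Hence the equations of $\sB$ pull back to zero in a neighbourhood of $y$. Since $\Psi$ is proper, it follows that $\PL=\sB$ near $F$.

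Near $F$, the locus $\sV^N$ is the fixed locus of $W$. So $\sW$ is the fixed locus of $W$ on the manifold $\sB$. It is therefore smooth, and its tangent space is the invariant part $T_\tau\mathfrak H_1\oplus T_0S$, of dimension $2h$. The remaining statements follow from Proposition \ref{chart} and Theorem \ref{series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alkanes}]
By Theorem \ref{torelli} the Hodge structure determines $C$, and so its dual graph. The rest is Theorem \ref{main}(2).
\end{proof}

\section{Singular points of the closure}\label{singsection}

We glue a cuspidal fibre to a fibre of type $II^*$. If there are two cusps, then the periods do not record which one was used.

\begin{proof}[Proof of Theorem \ref{sing}]
Let $Y_1$ be a general surface of genus $h-1$ with a cuspidal fibre at $t=0$. Its Weierstrass coefficients can be written as $A_1=O(t)$ and $B_1=t+O(t^2)$. Let $Y_2$ be a general K3 surface with a fibre of type $II^*$ at infinity. Its coefficients are $A_2(z)$ and $z^7+B_2(z)$, where $\deg A_2\le4$ and $\deg B_2\le6$. Consider the degeneration
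\[
A=t^4A_1(t)+s^{28}A_2(t/s^6),\qquad B=t^6B_1(t)+s^{42}B_2(t/s^6).
\]
Its limits in the co-ordinates $t$ and $z=t/s^6$ are $Y_1$ and $Y_2$. Their genera add up to $h$, so the monodromy is finite, by Proposition \ref{numerical}. The circle between them has $H^1(c,\LL)=0$. By Proposition \ref{limit}, the limiting Hodge structure is $H(Y_1)\oplus H_2$, where $H_2=R(II^*)^\perp\subset H(Y_2)$. So $\PL$ contains every such direct sum, with any marking.

Now let $Y_1$ have two cuspidal fibres and non-constant $j$-invariant, and let $F$ be the resulting point. The deformation space of $Y_1$ has dimension $10h-2$, and it contains two distinct divisors along which one of the cusps persists. The surface $Y_2$ has $10$ moduli. The local Torelli theorem holds for both surfaces \cite{Kl}. So $\PL$ contains two distinct germs of dimension $10h+7$ at $F$. Both are fixed pointwise by the involution $\sigma=(1,-1)$ of $H(Y_1)\oplus H_2$.

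Suppose that $\PL$ is smooth at $F$. The fixed locus of $\sigma$ on it is a submanifold that contains two distinct hypersurfaces, so it is a whole neighbourhood of $F$. Then $\sigma$ fixes the image of a connected component of $\widetilde{\mathcal M}$, and it acts on each of the corresponding spaces $H^{2,0}$ with both eigenvalues $\pm1$.

The space of pairs $(A,B)$ is irreducible, so $\fG$ permutes the components of $\widetilde{\mathcal M}$ transitively. Hence this image contains a period point of a general special surface. By Theorem \ref{torelli}, every Hodge isometry of such a surface acts on $H^{2,0}$ as a scalar. This is a contradiction.

So $\PL$ is singular at all these points $F$, and they form a locus of dimension $(10h-4)+10=10h+6$.
\end{proof}

\begin{thebibliography}{SB3}
\bibitem[AV]{AV} D. Abramovich and A. Vistoli, \emph{Complete moduli for fibered surfaces}, in Recent progress in intersection theory, Birkh\"auser, 2000.
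\bibitem[AB]{AB} K. Ascher and D. Bejleri, \emph{Compact moduli of elliptic K3 surfaces}, arXiv:1902.10686.
\bibitem[B]{B} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens, Nice, 1970.
\bibitem[C]{C} K. Chakiris, \emph{The Torelli problem for elliptic pencils}, in Topics in transcendental algebraic geometry, Ann. of Math. Studies 106, 1984.
\bibitem[F]{F} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem[G]{G} P. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES 38 (1970).
\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.
\bibitem[Kl]{Kl} R. Kloosterman, \emph{Extremal elliptic surfaces and infinitesimal Torelli}, Michigan Math. J. 52 (2004).
\bibitem[L]{L} E. Looijenga, \emph{A period mapping for certain semi-universal deformations}, Compositio Math. 30 (1975).
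\bibitem[M]{M} D. Morrison, \emph{The Clemens--Schmid exact sequence and applications}, in Topics in transcendental algebraic geometry, Ann. of Math. Studies 106, 1984.
\bibitem[OS]{OS} F. Oort and J. Steenbrink, \emph{The local Torelli problem for algebraic curves}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, 1979.
\bibitem[SW]{SW} N. Seiberg and E. Witten, \emph{Monopoles, duality and chiral symmetry breaking in $N=2$ supersymmetric QCD}, Nuclear Phys. B 431 (1994).
\bibitem[SB1]{SB1} N. I. Shepherd-Barron, \emph{Asymptotic period relations for Jacobian elliptic surfaces}, arXiv:1904.13344.
\bibitem[SB2]{SB2} N. I. Shepherd-Barron, \emph{Generic Torelli and local Schottky theorems for Jacobian elliptic surfaces}, arXiv:2009.03633.
\bibitem[SB3]{SB3} N. I. Shepherd-Barron, \emph{Generic Torelli with denominators for elliptic surfaces}, arXiv:2405.01129.
\bibitem[Sh1]{Sh1} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).
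\bibitem[Sh2]{Sh2} T. Shioda, \emph{Construction of elliptic curves with high rank via the invariants of the Weyl groups}, J. Math. Soc. Japan 43 (1991).
\bibitem[Y]{Y} A. Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980).
\end{thebibliography}
\end{document}
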